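\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\KT}{\mathcal{O}_{\mathrm{KT}}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\reg}{\mathrm{reg}}

\title[Rigidity of the Kostant--Toda lattice]{Rigidity of the Kostant--Toda lattice in the universal centralizer}
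\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kostant--Toda lattice of a complex semisimple Lie algebra $\g$ is known to embed into the universal centralizer $\Z_{\g}$, preserving the Hamiltonians, the Toda flow, and the symplectic form. We classify the algebraic open embeddings that preserve any one of these three structures, and find that they all have the same image. For the Toda flow, the classification extends to holomorphic embeddings. We also show that the Toda lattice contains every Zariski open subset of $\Z_{\g}$ that is symplectically a cotangent bundle. For a connected reductive group, this last statement holds exactly when no root is divisible by $2$ in the character lattice. For every such group, we compute the symplectic automorphisms of the universal centralizer and prove that this symplectic variety determines the group.
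\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation and context}
Let $\g$ be a complex semisimple Lie algebra of rank $r\geq 1$, with adjoint group $G$. Kostant \cite{Ko79} solved the non-periodic Toda lattice $\overline F:\KT\to\C^r$ by placing each of its level sets inside the $G$-stabilizer of a regular element. These stabilizers are the level sets of a second integrable system, the \emph{universal centralizer} $\widetilde F:\Z_{\g}\to\C^r$. Crooks \cite[Theorem 1]{Cr} assembled Kostant's maps into a holomorphic open embedding $\varphi:\mathcal V\to\Z_{\g}$, where $\mathcal V\subseteq\KT$ is dense and open in the Euclidean topology. This embedding preserves the Hamiltonians and their vector fields.

The existence problem is by now completely solved. Beem and Nair \cite[Section 3]{BN} gave an algebraic version of Crooks's construction that is defined on the whole lattice, proved that it is symplectic, and treated all isogeny types. The same map parametrizes the open stratum of a Bruhat decomposition found by Teleman \cite{Te} and Jin \cite[Section 2]{Jin}. Jin's treatment covers reductive groups and also embeds the universal centralizers of Levi subgroups. A real version for $\SL_n$ appears earlier in work of Feh\'er and Tsutsui \cite{FT}, and Jin and Yun \cite{JY} have recently studied a periodic analogue.

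These works construct particular embeddings, and here we determine all of them. In particular, we ask whether the known embedding is unique, and how much of the structure of $\Z_{\g}$ is needed to locate the Toda lattice inside it.

\subsection{Outline of results}\label{sub:outline}
Fix a maximal torus and a Borel subgroup $T\subseteq B\subseteq G$, and let $\cS\subseteq\g$ be the Kostant section described in Section \ref{sec:notation}. Write
$$\Z_{\g}=\{(g,x)\in G\times\cS:\Ad_g x=x\},\qquad \Z^\circ=\{(g,x)\in\Z_{\g}:g\in Bw_0B\},$$
where $w_0$ is the longest element of the Weyl group $W$. We identify $\KT$ with $T^*T$ by the usual Lax matrix \eqref{eq:lax}. On both $\KT$ and $\Z_{\g}$, the \emph{Toda vector field} is the Hamiltonian vector field of the single function $\frac12\langle x,x\rangle$ given by the Killing form.

There are three evident families of self-maps of $\Z_{\g}$.
\begin{itemize}
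\item If $G=G_1\times\cdots\times G_m$ with each $G_i$ simple, then $n\in\mathbb Z^m$ defines the power map $[n](g,x)=((g_1^{n_1},\ldots,g_m^{n_m}),x)$.
\item A \emph{holomorphic section} is a holomorphic map $\gamma:\cS\to G$ with $\Ad_{\gamma(x)}x=x$ for all $x$. It defines the translation $\tau_\gamma(g,x)=(\gamma(x)g,x)$.
\item A diagram automorphism $\sigma$ acts by $\sigma(g,x)=(\sigma(g),\sigma(x))$.
\end{itemize}
For a smooth variety $Y$, let $\tau_\vartheta:T^*Y\to T^*Y$ denote fibrewise translation by a one-form $\vartheta$. Let $j_*:T^*Y\to T^*T$ denote the cotangent lift of an open immersion $j:Y\to T$. Our main result is as follows.

\begin{theorem}\label{thm:main}
The map $\varphi$ extends to a symplectic open immersion $\kappa:\KT\to\Z_{\g}$ with image $\Z^\circ$ and with $\widetilde F\circ\kappa=\overline F$. This immersion has the following properties.
\begin{itemize}
\item[(i)] The morphisms of varieties $\phi:\KT\to\Z_{\g}$ satisfying $\widetilde F\circ\phi=\overline F$ are exactly the maps $[n]\circ\kappa$ with $n\in\mathbb Z^m$.
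\item[(ii)] The injective holomorphic maps $\KT\to\Z_{\g}$ that intertwine the Toda vector fields are exactly the maps $\sigma\circ\tau_\gamma\circ\kappa$. Such a map is algebraic if and only if $\gamma=1$.
\item[(iii)] For every smooth irreducible variety $Y$, the symplectic open immersions $T^*Y\to\Z_{\g}$ are exactly the maps $\kappa\circ j_*\circ\tau_\vartheta$, where $j:Y\to T$ is an open immersion and $\vartheta$ is a closed regular one-form on $Y$.
\item[(iv)] Let $\mathcal X$ be a complex manifold with a complete holomorphic vector field. Every holomorphic map $\KT\to\mathcal X$ that intertwines the Toda vector field with this field extends uniquely along $\kappa$ to a holomorphic map $\Z_{\g}\to\mathcal X$. The extension intertwines the flows, and it is injective if the original map is.
\end{itemize}
\end{theorem}

The first sentence of Theorem \ref{thm:main} is the known existence statement. Our contribution is (i)--(iv), which has the following consequence.

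\begin{corollary}\label{cor:main}
The map $\kappa$ is the only morphism $\KT\to\Z_{\g}$ that preserves both the Hamiltonians and the Toda vector field. An open immersion $\KT\to\Z_{\g}$ has image $\Z^\circ$ as soon as it preserves one of the following: the Hamiltonians, the Toda vector field, or the symplectic form. All open immersions $\KT\to\Z_{\g}$ have image $\Z^\circ$ if and only if $r=1$.
\end{corollary}

The universal centralizer $\Z_G$ and the immersion $\kappa:T^*T\to\Z_G$ are defined for every connected reductive group $G$, and our second theorem gives the exact range of symplectic rigidity. Let $\Lambda$ be the character lattice of $T$ and $\Lambda^+$ the set of dominant characters. Regard $\C[\Z_G]$ as a subalgebra of $\C[T^*T]$ via $\kappa$. Call $f\in\C[\Z_G]$ \emph{locally nilpotent} if each element of $\C[\Z_G]$ is killed by a power of $\{f,\cdot\}$.

\begin{theorem}\label{thm:reductive}
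Let $G$ and $G'$ be connected reductive groups.
\begin{itemize}
\item[(i)] The locally nilpotent elements of $\C[\Z_G]$ are exactly the elements of $\C[\Lambda^+]$.
\item[(ii)] The symplectic varieties $\Z_G$ and $\Z_{G'}$ are isomorphic if and only if $G\cong G'$. The group of algebraic symplectic automorphisms of $\Z_G$ is
$$\Big(\big(\C[\Lambda^+]/\C\big)\oplus(\ft^*)^W\Big)\rtimes\big(Z(G)\rtimes\Out(G)\big).$$
\item[(iii)] Suppose that no root of $G$ lies in $2\Lambda$. Then Theorem \ref{thm:main}(iii) holds for $\Z_G$. Moreover, a symplectic open immersion $\Z_{G'}\to\Z_G$ exists if and only if $G'$ is isomorphic to a Levi subgroup of $G$.
\item[(iv)] Suppose that some root of $G$ lies in $2\Lambda$. Then there is a symplectic open immersion $T^*T\to\Z_G$ whose image is not contained in $\Z^\circ$.
\end{itemize}
\end{theorem}

It is well known that the groups in (iv) are those with a direct factor $\Sp_{2n}$, $n\geq1$. We do not classify their additional charts. By \cite{BFM}, $\Z_G$ is the Coulomb branch of pure gauge theory for the Langlands dual group. Part (ii) thus recovers the gauge group from the Coulomb branch, without using its grading or its integrable system.

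Several ideas in the proofs have earlier sources. The study of automorphisms through locally nilpotent elements and leading terms goes back to Dixmier \cite{Di} and Makar-Limanov \cite{ML}. The variety $\Z_{\SL_2}$ is one of the surfaces in \cite{ML}, so its automorphism group was known. Theorem \ref{thm:main}(iv) identifies $\Z_{\g}$ with the globalization of the Toda flow in the sense of Palais \cite{Pa}; the continuation of Toda solutions through smaller Bruhat cells is classical \cite{FH,FT}. The counterexample in Corollary \ref{cor:main} adapts Danielewski's isomorphism of cylinders (see \cite{MP}).

\subsection{Organization}
Section \ref{sec:notation} fixes notation and states the standard facts that we use. Section \ref{sec:centralizer} recalls $\kappa$ and computes $\C[\Z_G]$ in Toda coordinates. Section \ref{sec:toda} treats maps that preserve the Hamiltonians or the flow, and Section \ref{sec:symplectic} treats maps that preserve the symplectic form. Section \ref{sec:proofs} gives two counterexamples and completes the proofs.

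\section{Notation and conventions}\label{sec:notation}
We work over $\C$. Morphisms and open immersions are algebraic, and manifolds are Hausdorff. Unless stated otherwise, $G$ is a connected reductive group of rank $r$ with Lie algebra $\g$. We fix a non-degenerate invariant symmetric form $\langle\cdot,\cdot\rangle$ on $\g$, equal to the Killing form if $G$ is semisimple.

Let $B=TU$ and $B_-=TU_-$ be opposite Borel subgroups, and let $\ft$, $\fb$, $\fb_-$ be the Lie algebras of $T$, $B$, $B_-$. Let $\Delta$ be the set of simple roots. We view $\Lambda$ inside $\ft^*$ and write $e^\lambda$ for the function $t\mapsto\lambda(t)$ on $T$. For $I\subseteq\Delta$, let $w_I$ be the longest element of the corresponding parabolic subgroup of $W$. Choose $\lambda_I\in\Lambda^+$ such that, for $\alpha\in\Delta$, we have $\lambda_I(\alpha^\vee)=0$ if and only if $\alpha\in I$.

For $\alpha\in\Delta$, choose root vectors $e_{\pm\alpha}$ with $\langle e_\alpha,e_{-\alpha}\rangle=1$. Define $d_\alpha\in\C^\times$ by $[e_\alpha,e_{-\alpha}]=d_\alpha\alpha^\vee$, so that $\alpha(v)=d_\alpha\langle v,\alpha^\vee\rangle$ for $v\in\ft$. Put
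$$\xi=\sum_{\alpha\in\Delta}e_{-\alpha},\qquad \xi_+=\sum_{\alpha\in\Delta}e_\alpha.$$
We write $\dot w$ for a lift of $w\in W$, choosing $\dot w_0$ so that $\Ad_{\dot w_0}\xi_+=\xi$. Complete $\xi$ to an $\mathfrak{sl}_2$-triple $(\xi,h,\eta)$ with $h\in\ft$, and set $\cS=\xi+\ker\mathrm{ad}_\eta$. Let $F=(f_1,\ldots,f_r)$ be a list of homogeneous free generators of $\C[\g]^G$.

We use the following results of Chevalley and Kostant \cite{Ko63,Ko78}. The maps $F:\cS\to\C^r$ and
\begin{equation}\label{eq:kostant}U\times\cS\to\xi+\fb,\qquad (u,x)\mapsto\Ad_ux\end{equation}
are isomorphisms. The restriction $F|_{\ft}$ is the quotient by $W$, and is finite and flat. For $y\in\ft$ we have $F(\xi+y)=F(y)$, and $\xi+y$ is $U_-$-conjugate to $y$ when $y$ lies in the regular locus $\ft_{\reg}$. If $G$ is adjoint, then the stabilizer $G_\xi$ is a connected $r$-dimensional subgroup of $U_-$.

A cotangent bundle carries minus the differential of its tautological one-form. The Hamiltonian vector field of $f$ is the field whose contraction with the symplectic form is $df$, and $\{f,\cdot\}$ denotes the associated derivation. We identify $T^*G=G\times\g$ and $T^*T=T\times\ft$ using left translations and $\langle\cdot,\cdot\rangle$. For $v\in\ft$, let $p_v(t,p)=\langle p,v\rangle$ be the function on $T^*T$ defined by the invariant vector field $v$. Then $\{p_v,e^\lambda\}=\lambda(v)e^\lambda$. We abbreviate $p_{\alpha^\vee}$ to $p_\alpha$.

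Finally, put $\Z=\Z_G=\{(g,x)\in G\times\cS:\Ad_gx=x\}$ and $\widetilde F(g,x)=F(x)$. The following facts are standard; see \cite[Section 1]{Ba}, \cite[Section 3]{Cr}, \cite[Section 2.1]{Jin}, and \cite[Section 2.1]{Ngo}. The variety $\Z$ is affine and smooth of pure dimension $2r$, and $\widetilde F$ is a smooth morphism. The group $U\times U$ acts on
$$M=\{(g,x)\in G\times\g: x\in\xi+\fb,\ \Ad_gx\in\xi+\fb\}$$
by $(u_1,u_2)\cdot(g,x)=(u_1gu_2^{-1},\Ad_{u_2}x)$, and the action map $U\times U\times\Z\to M$ is an isomorphism. Let $q:M\to\Z$ be the resulting projection. The symplectic form $\omega$ of $\Z$ satisfies
\begin{equation}\label{eq:reduction}q^*\omega=-d\langle x,g^{-1}dg\rangle\big|_M.\end{equation}
The Toda vector field on $\Z$ is complete, with flow $\Psi_s(g,x)=(g\exp(sx),x)$.

\section{The universal centralizer}\label{sec:centralizer}
Section \ref{sub:strata} recalls the Bruhat strata and the immersion $\kappa$. This material is known \cite{Te,Jin,BN}, and we include short proofs in our conventions. Section \ref{sub:boundary} then constructs an explicit chart along each boundary divisor and uses it to describe $\C[\Z]$ (Proposition \ref{prop:ring}).

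\subsection{Bruhat strata}\label{sub:strata}
For $I\subseteq\Delta$, let $\Z^I=\{(g,x)\in\Z:g\in Bw_0w_IB\}$. Write $\Z^\circ=\Z^{\emptyset}$ and $D_\alpha=\Z^{\{\alpha\}}$.

\begin{lemma}\label{lem:strata}
The sets $\Z^I$ partition $\Z$, and $\dim\Z^I\leq 2r-|I|$.
\end{lemma}

\begin{proof}
Each $(U\times U)$-orbit in $M$ contains a point $(\dot wt,x)$ with $w\in W$ and $t\in T$. Put $I=\{\alpha\in\Delta:w\alpha>0\}$. For $\alpha\in I$, the element $\Ad_{\dot wt}x\in\xi+\fb$ has the non-zero component $\alpha(t)^{-1}\Ad_{\dot w}e_{-\alpha}$ in the root space of $-w\alpha$. Hence $w\alpha$ is simple, and $\alpha(t)$ is determined by $\dot w$.

It follows that $ww_I$ sends $I$ to negative roots. If $\beta\in\Delta\setminus I$, then $w\beta$ is a negative root outside the span of $wI\subseteq\Delta$. Since $ww_I\beta-w\beta$ lies in that span, $ww_I\beta$ is negative too. Thus $w=w_0w_I$.

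The double coset $U\dot wtU$ has dimension $\dim U+\ell(w)$. The fibre of $M\to G$ over $\dot wt$ is a translate of $\fb\cap\Ad_{\dot w}^{-1}\fb$, which has dimension $r+\dim U-\ell(w)$. As $t$ ranges over a set of dimension at most $r-|I|$, we obtain $\dim q^{-1}(\Z^I)\leq2\dim U+2r-|I|$.
\end{proof}

Consider the Lax matrix
\begin{equation}\label{eq:lax}\mathcal L:T^*T\to\g,\qquad \mathcal L(t,p)=\xi+p+\sum_{\alpha\in\Delta}\alpha(t)^{-1}e_\alpha,\end{equation}
and put $\overline F=F\circ\mathcal L$. When $G$ is adjoint, $\mathcal L$ identifies $T^*T$ with the symplectic leaf $\KT=\xi+\ft+\sum_{\alpha\in\Delta}\C^\times e_\alpha$ of $\xi+\fb\cong\fb_-^*$.

\begin{proposition}\label{prop:kappa}
The formula $\kappa(t,p)=q(\dot w_0t,\mathcal L(t,p))$ defines a symplectic isomorphism $\kappa:T^*T\to\Z^\circ$ with $\widetilde F\circ\kappa=\overline F$. If $G$ is adjoint, then $\kappa$ extends Crooks's map $\varphi$.
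\end{proposition}

\begin{proof}
We have $(\dot w_0t,x)\in M$ if and only if $x\in\xi+\fb$ and $\Ad_tx\in\xi_++\fb_-$. These conditions say that $x=\mathcal L(t,p)$ for some $p\in\ft$. Since $U\times\dot w_0T\times U\to Bw_0B$ is an isomorphism, $\kappa$ is an isomorphism onto $\Z^\circ$. Equation \eqref{eq:reduction} gives $\kappa^*\omega=-d\langle p,t^{-1}dt\rangle$, and the invariance of $F$ gives $\widetilde F\circ\kappa=\overline F$.

In the notation of \cite[Sections 4.4 and 5.2]{Cr}, one has $\varphi(x)=q(\lambda(x),\theta(x))$, where $\lambda(x)=\dot w_0u_-tu\in\dot w_0U_-TU$ and $\Ad_u\theta(x)=x$. The pair $(\lambda(x),\theta(x))$ is therefore in the $(U\times U)$-orbit of $(\dot w_0t,x)$, so $\varphi(x)=\kappa(x)$.
\end{proof}

By Lemma \ref{lem:strata}, $\Z^\circ$ is dense and $\Z$ is irreducible. From now on we identify $\Z^\circ$ with $T^*T$, and write
$$\A=\C[\Z]\subseteq\cP=\C[T^*T],\qquad \N=\C[\Lambda^+]\subseteq\cP.$$
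Let $\lambda\in\Lambda^+$, and let $v_\lambda$ be a highest weight vector of the corresponding irreducible representation. The coefficient of $v_\lambda$ in $\dot w_0^{-1}gv_\lambda$ is a $(U\times U)$-invariant function of $g$, equal to $\lambda(t)$ at $g=\dot w_0t$. Hence $e^\lambda\in\A$, and so $\N\subseteq\A$. On $\Z^I$, the function $e^\lambda$ is nowhere zero if $w_I\lambda=\lambda$, and is identically zero otherwise. It follows that
$$\cU_I:=\bigcup_{J\subseteq I}\Z^J=\{e^{\lambda_I}\neq0\}$$
is an affine open subset of $\Z$. Put $\cU_\alpha=\cU_{\{\alpha\}}=\Z^\circ\cup D_\alpha$ and $\A_\alpha=\C[\cU_\alpha]$. Regular functions on a smooth variety extend across subsets of codimension two, so Lemma \ref{lem:strata} gives
\begin{equation}\label{eq:intersection}\C[\cU_I]=\cP\cap\bigcap_{\alpha\in I}\A_\alpha.\end{equation}
For $I=\Delta$, this describes $\A$.

\subsection{The boundary divisors}\label{sub:boundary}
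Fix $\alpha\in\Delta$. Let $T_\alpha$ be the identity component of $\ker\alpha\subseteq T$, and let $\ft_\alpha$ be its Lie algebra. Choose $\epsilon$ with $\epsilon^2=-d_\alpha$, and put
$$\Sigma=\{(a,b,E)\in\C^3:a^2-Eb^2=1\},\qquad X_\alpha=\Sigma\times T_\alpha\times\ft_\alpha.$$
The surface $\Sigma$ is the universal centralizer of $\SL_2$ \cite{BFM}. The next lemma is an explicit form of the Levi embedding of \cite[Section 2]{Jin} in semisimple rank one.

\begin{lemma}\label{lem:chart}
There is a surjective \'etale morphism $\chi:X_\alpha\to\cU_\alpha$ such that $\chi^{-1}(D_\alpha)=\{b=0\}$ and
\begin{equation}\label{eq:chart}\chi(a,b,E,k,z)=\kappa\Big(\alpha^\vee(\epsilon b)k,\ z+\frac ab\alpha^\vee\Big)\qquad\text{when }b\neq0.\end{equation}
The form $\chi^*\omega$ is the sum of $2d_\alpha^{-1}b^{-2}\,db\wedge da$ and the symplectic form of $T^*T_\alpha$.
\end{lemma}

\begin{proof}
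Let $\iota:\SL_2\to G$ be the homomorphism whose differential sends the elementary matrices $\mathsf e_{21}$ and $\mathsf e_{12}$ to $e_{-\alpha}$ and $e_\alpha/d_\alpha$. Let $L=\iota(\SL_2)T_\alpha$ be the Levi subgroup attached to $\alpha$, with Lie algebra $\mathfrak l$. We have $Bw_0B\cup Bw_0s_\alpha B=U\dot w_0LU$, so every point of $\cU_\alpha$ has the form $q(\dot w_0l,x)$ with $l\in L$.

The group $L$ preserves the decomposition of $\g$ into $\mathfrak l$ and the nilradicals of $\mathfrak l+\fb$ and $\mathfrak l+\fb_-$. Hence $(\dot w_0l,x)\in M$ if and only if
\begin{equation}\label{eq:levi}x=(\xi-e_{-\alpha})+y+\Ad_l^{-1}(\xi_+-e_\alpha)\end{equation}
for some $y\in\mathfrak l$ with $y\in e_{-\alpha}+\fb$ and $\Ad_ly\in e_\alpha+\fb_-$. Write
$$l=\iota(\mathsf n\mathsf g)k,\qquad y=z+d\iota(\mathsf y),\qquad \mathsf n=\begin{pmatrix}0&\epsilon\\-\epsilon^{-1}&0\end{pmatrix},$$
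with $\mathsf g\in\SL_2$, $k\in T_\alpha$, $z\in\ft_\alpha$, and $\mathsf y\in\mathfrak{sl}_2$. Since $\mathsf n\mathsf e_{21}\mathsf n^{-1}=d_\alpha\mathsf e_{12}$, the conditions on $y$ say that $\mathsf y$ and $\mathsf g\mathsf y\mathsf g^{-1}$ have lower left entry $1$.

The action of $U\times U$ lets us conjugate these two matrices independently by upper unitriangular matrices. We can thereby make both diagonals vanish. The two matrices are then equal, as they have the same determinant. This means that
$$\mathsf y=\begin{pmatrix}0&E\\1&0\end{pmatrix},\qquad \mathsf g=\begin{pmatrix}a&bE\\b&a\end{pmatrix},\qquad (a,b,E)\in\Sigma.$$
Together with \eqref{eq:levi}, these formulas define a surjective morphism $\chi(a,b,E,k,z)=q(\dot w_0l,x)$.

The first row of $\mathsf n\mathsf g$ is $(\epsilon b,\epsilon a)$. If $b=0$, then $\dot w_0l\in Bw_0s_\alpha B$. If $b\neq0$, then $\mathsf n\mathsf g=\mathsf u_-\,\mathrm{diag}(\epsilon b,(\epsilon b)^{-1})\,\mathsf u$, where $\mathsf u_-$ is lower unitriangular and $\mathsf u=1+(a/b)\mathsf e_{12}$. The diagonal of $\mathsf u\mathsf y\mathsf u^{-1}$ is $(a/b,-a/b)$, which proves \eqref{eq:chart}.

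The formula for $\chi^*\omega$ follows from \eqref{eq:chart}, since $\alpha^\vee\perp\ft_\alpha$ and $\langle\alpha^\vee,\alpha^\vee\rangle=2/d_\alpha$. On $\Sigma$ we have $b^{-2}\,db\wedge da=(2a)^{-1}\,db\wedge dE$, and this form is nowhere zero. Hence $\chi^*\omega$ is non-degenerate and $\chi$ is \'etale.
\end{proof}

Now put
$$Q_\alpha=p_\alpha^2+4d_\alpha^{-1}e^{-\alpha},\qquad R_\alpha=\C[\,Q_\alpha,\ p_v:v\in\ft_\alpha\,]\subseteq\cP.$$
Since $Q_\alpha$ is monic of degree two in $p_\alpha$, the elements $e^\lambda p_\alpha^i$ with $\lambda\in\Lambda$ and $i\in\{0,1\}$ form an $R_\alpha$-basis of $\cP$.

\begin{proposition}\label{prop:ring}
The algebra $\A_\alpha$ is the $R_\alpha$-span of the elements $e^\lambda p_\alpha^i$ with $i\in\{0,1\}$ and $\lambda(\alpha^\vee)\geq i$.
\end{proposition}

\begin{proof}
The map $\chi$ is faithfully flat, so $f\in\cP$ lies in $\A_\alpha$ if and only if $\chi^*f$ is regular on $X_\alpha$. By \eqref{eq:chart}, we have $\chi^*Q_\alpha=4d_\alpha^{-2}E$. Thus $\chi^*$ identifies $R_\alpha$ with $\C[\ft_\alpha][E]$. Over this ring, $\C[X_\alpha][b^{-1}]$ has the basis $a^ib^ne^\mu$, where $i\in\{0,1\}$, $n\in\mathbb Z$, and $\mu$ is a character of $T_\alpha$. The members with $n\geq0$ form a basis of $\C[X_\alpha]$. Finally, $\chi^*(e^\lambda p_\alpha^i)$ is a non-zero multiple of
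$$a^i\,b^{\lambda(\alpha^\vee)-i}\,e^{\lambda}|_{T_\alpha},$$
and different pairs $(\lambda,i)$ give different basis elements.
\end{proof}

Equation \eqref{eq:intersection} and Proposition \ref{prop:ring} describe $\A$ in Toda coordinates. The descriptions in \cite{BFM,GG} use a different birational model, namely $(T^*T)/W$.

\begin{lemma}\label{lem:irreducible}
If $\alpha\notin2\Lambda$, then $\chi$ is invariant under the involution
$$\delta(a,b,E,k,z)=(-a,-b,E,\alpha^\vee(-1)k,z)$$
of $X_\alpha$, and $D_\alpha$ is the image of the irreducible variety $X_\alpha^+=\{a=1,\ b=0\}$. If no root lies in $2\Lambda$, then the divisor class group of $\Z$ is finite.
\end{lemma}

\begin{proof}
Since $\alpha(\alpha^\vee)=2$, the hypothesis $\alpha\notin2\Lambda$ makes $\alpha$ primitive in $\Lambda$. Hence $\ker\alpha=T_\alpha$, and this group contains $\alpha^\vee(-1)$. Now \eqref{eq:chart} gives $\chi\circ\delta=\chi$, and $\delta$ exchanges the two components of $\{b=0\}$.

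Suppose that no root lies in $2\Lambda$. The ring $\cP$ is factorial, so the prime divisors $\overline{D_\alpha}$ generate the class group. The divisor of $e^{\lambda_{\Delta\setminus\{\alpha\}}}$ is a positive multiple of $\overline{D_\alpha}$, so each generator has finite order.
\end{proof}

\section{The Kostant--Toda lattice}\label{sec:toda}
We now turn to maps that respect the dynamics. Section \ref{sub:completion} proves the universal property of $\Z$. After some preparation in Section \ref{sub:cameral}, Section \ref{sub:hamiltonians} classifies the morphisms that preserve the Hamiltonians. Section \ref{sub:flow} classifies the holomorphic embeddings that preserve the Toda vector field.

\subsection{Completing the flow}\label{sub:completion}
The universal property rests on the fact that no Toda trajectory is confined to the boundary.

\begin{lemma}\label{lem:orbit}
For each $z\in\Z$, the set $\{s\in\C:\Psi_s(z)\notin\Z^\circ\}$ is closed and discrete.
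\end{lemma}

\begin{proof}
Write $z=(g,x)$. The entire curve $s\mapsto g\exp(sx)$ has irreducible Zariski closure in $G$. It therefore lies in a single cell $BwB$ for all $s$ outside a closed discrete set. Let $g'\in B\dot wu$, with $u\in U$, be its value at one such $s$. The curve is tangent to $BwB$ there, so $x\in\Ad_{g'}^{-1}\fb+\fb$. Equivalently, $\Ad_ux\in\Ad_{\dot w}^{-1}\fb+\fb$. Since $\Ad_ux\in\xi+\fb$, this forces $w(-\alpha)>0$ for every $\alpha\in\Delta$. Hence $w=w_0$.
\end{proof}

\begin{proposition}\label{prop:universal}
Let $\mathcal X$ be a complex manifold with a complete holomorphic flow $\Theta_s$. Let $\phi:\Z^\circ\to\mathcal X$ be a holomorphic map that intertwines the generators of $\Psi$ and $\Theta$. Then $\phi$ has a unique holomorphic extension $\Phi:\Z\to\mathcal X$. It satisfies $\Phi\circ\Psi_s=\Theta_s\circ\Phi$, and it is injective if $\phi$ is.
\end{proposition}

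\begin{proof}
Fix $z\in\Z$. By Lemma \ref{lem:orbit}, the map $s\mapsto\Theta_{-s}(\phi(\Psi_s(z)))$ is defined on a connected dense open subset of $\C$. Its derivative vanishes, so it has a constant value $\Phi(z)$. Near any given $z$ one value of $s$ can be used throughout, which shows that $\Phi$ is holomorphic. It extends $\phi$ and intertwines the flows by construction, and it is unique because $\Z^\circ$ is dense. Any two points of $\Z$ are moved into $\Z^\circ$ by a common $\Psi_s$, which gives the last assertion.
\end{proof}

\subsection{Some preliminaries}\label{sub:cameral}
For the rest of Section \ref{sec:toda}, assume that $G$ is semisimple and adjoint. For a subvariety $V\subseteq\Z$, put $\widehat V=V\times_{\C^r}\ft$, with $W$ acting on the second factor. The variety $\widehat\Z$ is smooth over $\ft$, so its part over $\ft_{\reg}$ is dense.

We recall the standard morphism $\varepsilon:\widehat\Z\to T$ (cf.\ \cite[Section 2.4]{Ngo}). Given $(g,x,y)\in\widehat\Z$, use \eqref{eq:kostant} to write $\xi+y=\Ad_{u(y)}x$. The element $u(y)gu(y)^{-1}$ fixes $\xi+y$. It lies in $B_-$ when $y\in\ft_{\reg}$, and hence always. Let $\varepsilon(g,x,y)$ be its image in $B_-/U_-=T$. Note that $\varepsilon=1$ over $y=0$, since $G_\xi\subseteq U_-$.

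If $y\in\ft_{\reg}$, then $\varepsilon(g,x,y)=g_0gg_0^{-1}$ for any $g_0\in G$ with $\Ad_{g_0}x=y$. It follows that $\varepsilon$ is $W$-equivariant, and that $(\varepsilon,y)$ identifies the part of $\widehat\Z$ over $\ft_{\reg}$ with $T\times\ft_{\reg}$. In particular, $\widehat\Z$ is smooth and irreducible. In these coordinates the Toda flow is
\begin{equation}\label{eq:linear}\Psi_s(t,y)=(t\exp(sy),y).\end{equation}

\begin{lemma}\label{lem:monodromy}
For each $\alpha\in\Delta$, the variety $\widehat D_\alpha$ is irreducible.
\end{lemma}

\begin{proof}
We first show that $D_\alpha$ meets $\widetilde F^{-1}(0)=G_\xi\times\{\xi\}$. For $\beta\in\Delta$, the function $\pi_\beta=e^{\lambda_{\Delta\setminus\{\beta\}}}$ vanishes exactly on the strata $\Z^I$ with $\beta\in I$. The common zero locus of these $r$ functions on $G_\xi$ is $G_\xi\cap B=\{1\}$. Let $C$ be a component of $\{\pi_\alpha=0\}\subseteq G_\xi$ through $1$, so that $\dim C\geq r-1$. If some $\pi_\beta$ with $\beta\neq\alpha$ vanished on $C$, then the remaining $r-2$ functions would cut out an isolated point of $C$. This is impossible, so a general point of $C$ lies in $D_\alpha$.

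Next, the Toda vector field sends $e^\alpha$ to $\alpha(p)e^\alpha$. By \eqref{eq:chart}, its lift to $X_\alpha$ sends $b$ to $a$. This lift is transverse to $X_\alpha^+$ and tangent to the fibres of the smooth morphism $\widetilde F\circ\chi$. Hence $\widetilde F\circ\chi:X_\alpha^+\to\C^r$ is smooth, and $X_\alpha^+\times_{\C^r}\ft$ is a smooth variety.

This variety is finite and flat over $X_\alpha^+$, so each of its connected components maps onto $X_\alpha^+$. Roots are primitive in $\Lambda$ because $G$ is adjoint, so $\chi(X_\alpha^+)=D_\alpha$ by Lemma \ref{lem:irreducible}. By the first paragraph, some point of $X_\alpha^+$ lies over $0\in\C^r$, and such a point has only one preimage. Thus $X_\alpha^+\times_{\C^r}\ft$ is connected, and hence irreducible. It maps onto $\widehat D_\alpha$.
\end{proof}

\subsection{Maps that preserve the Hamiltonians}\label{sub:hamiltonians}
Lemma \ref{lem:monodromy} prevents a map over $\C^r$ from having poles along the boundary.

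\begin{proposition}\label{prop:hamiltonians}
Every morphism $\phi:\Z^\circ\to\Z$ over $\C^r$ is the restriction of $[n]$ for some $n\in\mathbb Z^m$.
\end{proposition}

\begin{proof}
Consider the $W$-equivariant morphism $\psi=\varepsilon\circ(\phi\times\mathrm{id}):\widehat{\Z^\circ}\to T$. By Lemma \ref{lem:monodromy}, the closure of $\widehat D_\alpha$ is a $W$-stable prime divisor. Taking the order of $e^\mu\circ\psi$ along it therefore defines a $W$-invariant homomorphism $\Lambda\to\mathbb Z$. This homomorphism is zero because $G$ is semisimple. By Lemma \ref{lem:strata}, there are no other boundary divisors. Each $e^\mu\circ\psi$ is thus a unit on $\widehat\Z$, and $\psi$ extends to a morphism $\widehat\Z\to T$.

Every unit on $T\times\ft_{\reg}$ is the product of a character of $T$ and a unit on $\ft_{\reg}$. Hence $\psi(t,y)=c(y)\sigma(t)$ there, for an endomorphism $\sigma$ of $T$. The map $c$ is the restriction of $\psi$ to the section $g=1$, so it extends to a morphism $\ft\to T$ and is constant. By density, $\psi=c\cdot(\sigma\circ\varepsilon)$ on all of $\widehat\Z$. Lemma \ref{lem:orbit} provides a point of $\widehat{\Z^\circ}$ over $y=0$. Both $\psi$ and $\varepsilon$ equal $1$ at that point, so $c=1$.

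By equivariance, $\sigma$ commutes with $W$. The Cartan subalgebras of the factors $G_i$ are pairwise non-isomorphic irreducible $W$-modules. So $d\sigma$ acts on the $i$th one by a scalar $n_i$, which must be an integer. Thus $\phi=[n]$ over $F(\ft_{\reg})$, and hence everywhere on $\Z^\circ$.
\end{proof}

\subsection{Maps that preserve the Toda vector field}\label{sub:flow}
A symmetry $\sigma$ of the Dynkin diagram acts on $\g$ and $G$ by $e_{\pm\alpha}\mapsto e_{\pm\sigma\alpha}$. It fixes $\xi$, $h$, and $\eta$, so it acts on $\Z$ as in Section \ref{sub:outline}. In the coordinates of \eqref{eq:linear}, this action is $(t,y)\mapsto(\sigma(t),\sigma(y))$.

\begin{proposition}\label{prop:flow}
Every injective holomorphic map $\phi:\Z^\circ\to\Z$ that intertwines the Toda vector fields is the restriction of $\sigma\circ\tau_\gamma$, for a diagram automorphism $\sigma$ and a holomorphic section $\gamma$.
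\end{proposition}

\begin{proof}
By Proposition \ref{prop:universal}, $\phi$ extends to an injective holomorphic map $\Phi:\Z\to\Z$ commuting with $\Psi$. A holomorphic function on $T\times\ft_{\reg}$ has a Laurent expansion $\sum_\lambda c_\lambda(y)e^\lambda$. If it is invariant under \eqref{eq:linear}, then $\lambda(y)c_\lambda(y)=0$, so $c_\lambda=0$ for $\lambda\neq0$. Applying this to $\widetilde F\circ\Phi$ and using density, we find that $\widetilde F(\Phi(g,x))=\widetilde F(\Phi(1,x))$ for all $(g,x)\in\Z$. Thus
$$\widetilde F\circ\Phi=\overline\Phi\circ\widetilde F$$
for a holomorphic map $\overline\Phi:\C^r\to\C^r$. The map $\overline\Phi$ is open, because $\Phi$ and $\widetilde F$ are.

We can therefore choose a small ball $V\subseteq\ft_{\reg}$ and a holomorphic map $\rho:V\to\ft_{\reg}$ with $F\circ\rho=\overline\Phi\circ F$. Over $V$, the map $\Phi$ takes the form $(t,y)\mapsto(\psi(t,y),\rho(y))$, where
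$$\psi(t\exp(sy),y)=\psi(t,y)\exp(s\rho(y)).$$
Given $\mu\in\Lambda$, expand $e^\mu\circ\psi=\sum_\lambda c_\lambda(y)e^\lambda$. The last equation gives $(\lambda(y)-\mu(\rho(y)))c_\lambda(y)=0$. Hence exactly one $c_\lambda$ is not identically zero, and its index satisfies $\lambda=\mu\circ\rho$ on $V$. The assignment $\mu\mapsto\lambda$ defines an endomorphism $\sigma$ of $T$, and
$$\rho=d\sigma|_V,\qquad \psi(t,y)=c(y)\sigma(t)$$
for some holomorphic $c:V\to T$. Since $\Phi$ is injective, $\sigma$ is an automorphism.

By the identity theorem, $F\circ d\sigma=\overline\Phi\circ F$ on all of $\ft$. So $d\sigma$ takes $W$-orbits into $W$-orbits. As $\ft$ is not a finite union of proper subspaces, it follows that $\sigma$ normalizes $W$. It then permutes the reflections, and hence the lines spanned by the roots. Roots are primitive in $\Lambda$, so $\sigma$ permutes the roots. Replacing $\rho$ by $w\circ\rho$ for a suitable $w\in W$, we may assume that $\sigma$ preserves $\Delta$. It is then the restriction of a diagram automorphism, also denoted $\sigma$.

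Let $\gamma(x)\in G$ be the first component of $\sigma^{-1}(\Phi(1,x))$. We have shown that $\sigma^{-1}(\Phi(g,x))=(\gamma(x)g,x)$ whenever $F(x)\in F(V)$. Since $\Z$ is connected, this identity holds everywhere. Thus $\gamma$ is a holomorphic section and $\Phi=\sigma\circ\tau_\gamma$.
\end{proof}

\section{Symplectic rigidity}\label{sec:symplectic}
We return to a connected reductive group $G$. Section \ref{sub:nilpotent} recovers the subalgebra $\N$ and the open set $\Z^\circ$ from the Poisson algebra $\A$ alone. Sections \ref{sub:cotangent} and \ref{sub:iso} apply this to cotangent charts and to isomorphisms, respectively.

\subsection{Locally nilpotent Hamiltonians}\label{sub:nilpotent}
Grade $\cP=\C[T]\otimes\C[\ft]$ by degree in $p\in\ft$, and let $f^{\tp}$ denote the top homogeneous component of a non-zero $f\in\cP$. The Poisson bracket has degree $-1$. For $\lambda\in\Lambda$, let $\partial_\lambda$ be the $\C[T]$-linear derivation of $\cP$ with $\partial_\lambda p_v=\lambda(v)$. Then
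\begin{equation}\label{eq:bracket}\{f,e^\lambda\}=e^\lambda\,\partial_\lambda f,\qquad f\in\cP.\end{equation}

\begin{lemma}\label{lem:top}
If $0\neq f\in\A$, then $f^{\tp}\in\N\otimes\C[\ft]$.
\end{lemma}

\begin{proof}
Fix $\alpha\in\Delta$, and let $\mathbf m$ range over the monomials in a basis of $\{p_v:v\in\ft_\alpha\}$. By Proposition \ref{prop:ring}, $f$ is a linear combination of elements $e^\lambda\mathbf m\,Q_\alpha^kp_\alpha^i$ with $i\in\{0,1\}$ and $\lambda(\alpha^\vee)\geq0$. Their top components $e^\lambda\mathbf m\,p_\alpha^{2k+i}$ are linearly independent, so $f^{\tp}$ is a linear combination of these top components. Hence every character $\lambda$ occurring in $f^{\tp}$ satisfies $\lambda(\alpha^\vee)\geq0$. This holds for all $\alpha\in\Delta$.
\end{proof}

\begin{proposition}\label{prop:nilpotent}
The set of locally nilpotent elements of $\A$ is $\N$.
\end{proposition}

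\begin{proof}
Bracketing with an element of $\N$ lowers the degree, so these elements are locally nilpotent. Conversely, let $f\in\A$ be non-zero and locally nilpotent, and let $D=\{f^{\tp},\cdot\}$. If $0\neq f'\in\A$, then $D^n((f')^{\tp})$ is the component of $\{f,\cdot\}^n(f')$ in degree $\deg f'+n(\deg f-1)$. It therefore vanishes for large $n$. We apply this to $f'=e^\lambda$ with $\lambda\in\Lambda^+$, and to $f'=f_i\circ\mathcal L$, whose top component is $f_i|_{\ft}$.

Let $K$ be the fraction field of $\cP$, and consider the ring homomorphism $\exp(sD):\cP\to K[[s]]$. We have just seen that it maps $\N\otimes\C[\ft]^W$ into $K[s]$. It therefore maps $\N\otimes\C[\ft]$ to elements that are integral over $K[s]$.

Fix $\lambda\in\Lambda^+$ and put $P=\exp(sD)(e^\lambda)$, a non-zero element of $K[s]$. By \eqref{eq:bracket},
$$\frac{1}{P}\frac{dP}{ds}=\exp(sD)(\partial_\lambda f^{\tp}).$$
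The left side lies in $K(s)$, and the right side is integral over $K[s]$ by Lemma \ref{lem:top}. Both sides therefore lie in $K[s]$. So $P$ divides $dP/ds$, which forces $dP/ds=0$. Setting $s=0$ gives $\partial_\lambda f^{\tp}=0$. Since $\Lambda^+$ spans $\ft^*$, we conclude that $\deg f=0$. Lemma \ref{lem:top} now gives $f\in\N$.
\end{proof}

Consider the normalizer $\N_1=\{f\in\A:\{f,\N\}\subseteq\N\}$, which contains $\N$.

\begin{proposition}\label{prop:intrinsic}
A point $z\in\Z$ lies in $\Z^\circ$ if and only if the differentials of the elements of $\N_1$ span $T_z^*\Z$.
\end{proposition}

\begin{proof}
If $f\in\N_1$, then \eqref{eq:bracket} shows that $\partial_\lambda f\in\C[T]$ for all $\lambda\in\Lambda^+$, so $\deg f\leq1$. Conversely, if $f\in\A$ and $\deg f\leq1$, then $\partial_\lambda f\in\N$ by Lemma \ref{lem:top}. Thus $\N_1$ consists of the elements of $\A$ of degree at most one, and
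\begin{equation}\label{eq:tangent}\{\N_1,e^\lambda\}\subseteq e^\lambda\N,\qquad\lambda\in\Lambda^+.\end{equation}

Put $\pi=e^{\lambda_\emptyset}$, so that $\Z^\circ=\{\pi\neq0\}$ and $\cP=\A[\pi^{-1}]$. For large $k$, the functions $\pi^kp_v$ with $v\in\ft$ lie in $\N_1$. Their differentials, together with those of $\N$, span every cotangent space of $\Z^\circ$.

Now suppose that the differentials of $\N_1$ span $T_z^*\Z$. The Hamiltonian vector fields of $\N_1$ then generate the tangent sheaf near $z$. By \eqref{eq:tangent}, the ideal generated by $\pi$ in the local ring at $z$ is stable under all vector fields. A non-zero ideal with this property is the unit ideal, as one sees by differentiating an element of least vanishing order. Hence $\pi(z)\neq0$.
\end{proof}

\subsection{Cotangent charts}\label{sub:cotangent}
We need the following standard fact.

\begin{lemma}\label{lem:lift}
Let $Y$ and $Y'$ be smooth varieties. A symplectic isomorphism $\Phi:T^*Y\to T^*Y'$ that covers an isomorphism $j:Y\to Y'$ equals $j_*\circ\tau_\vartheta$ for a closed regular one-form $\vartheta$.
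\end{lemma}

\begin{proof}
The map $j_*^{-1}\circ\Phi$ fixes the functions pulled back from open subsets of $Y$. It therefore commutes with their Hamiltonian flows, which are the translations by exact one-forms. Hence it is the translation by the image $\vartheta$ of the zero section. This image is Lagrangian, so $\vartheta$ is closed.
\end{proof}

\begin{proposition}\label{prop:cotangent}
Assume that no root lies in $2\Lambda$. Let $Y$ be a smooth irreducible variety and $\phi:T^*Y\to\Z$ a symplectic open immersion. Then $\phi=\kappa\circ j_*\circ\tau_\vartheta$ for an open immersion $j:Y\to T$ and a closed regular one-form $\vartheta$. If $Y$ is a torus, then $\phi$ has image $\Z^\circ$.
\end{proposition}

\begin{proof}
Suppose first that $Y$ is affine, and identify $T^*Y$ with its image. The complement of this affine open set is empty or of pure codimension one. By Lemma \ref{lem:irreducible}, it is the zero set of some $f\in\A$. Thus $\C[T^*Y]=\A[f^{-1}]$. Being a unit on $T^*Y$, the function $f$ is a unit of $\C[Y]$.

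The elements of $\C[Y]$ act locally nilpotently on $\C[T^*Y]$, so $\C[Y]\cap\A\subseteq\N$ by Proposition \ref{prop:nilpotent}. Hence $f\in\N$ and $\C[Y]\subseteq\N[f^{-1}]$. In particular, $\N$ Poisson-commutes with $\C[Y]$. Since $\C[Y]$ is its own centralizer in $\C[T^*Y]$, we obtain
$$\C[Y]=\N[f^{-1}],\qquad \C[Y]\cap\A=\N.$$

Let $f'\in\C[T^*Y]$ have degree at most one on the fibres of $T^*Y\to Y$. For large $k$ we have $f^kf'\in\A$, and then $\{f^kf',\N\}\subseteq\C[Y]\cap\A=\N$. So $f^kf'\in\N_1$. As $f\in\N_1$ as well, the differentials of $\N_1$ span every cotangent space of $T^*Y$. Proposition \ref{prop:intrinsic} now gives $T^*Y\subseteq\Z^\circ$. Therefore $e^{\lambda_\emptyset}$ is a unit of $\C[Y]$, and $\C[Y]=\C[T][f^{-1}]$. This defines an open immersion $j:Y\to T$, and $\kappa^{-1}\circ\phi$ is an isomorphism $T^*Y\to T^*j(Y)$ covering $j$.

For general $Y$, apply the above to an affine open cover. The resulting maps glue to an \'etale morphism $j:Y\to T$, and $\kappa^{-1}\circ\phi$ maps $T_y^*Y$ onto $T^*_{j(y)}T$ for each $y$. Since $\phi$ is injective, so is $j$. Thus $j$ is an open immersion, and Lemma \ref{lem:lift} applies. If $Y$ is a torus, then $j$ is a translate of a homomorphism, so its image is closed and equals $T$.
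\end{proof}

\subsection{Isomorphisms}\label{sub:iso}
A translation of $T$ rescales the functions $e^{-\alpha}$, $\alpha\in\Delta$, by arbitrary non-zero constants. In this subsection, we compose $\kappa$ with such a translation so that
$$Q_\alpha=p_\alpha^2+e^{-\alpha}$$
for all $\alpha\in\Delta$. By \eqref{eq:intersection} and Proposition \ref{prop:ring}, the subalgebra $\A\subseteq\cP$ then depends only on the based root datum of $G$. Let $G'$ be a second connected reductive group, normalized in the same way, and mark its data with primes. Viewing $\ft^*$ as the space of invariant one-forms on $T$, put
$$\mathcal E=d\N\oplus(\ft^*)^W.$$

\begin{proposition}\label{prop:iso}
The symplectic isomorphisms $\Z_G\to\Z_{G'}$ are exactly the extensions of the maps $j_*\circ\tau_\vartheta:T^*T\to T^*T'$, where $\vartheta\in\mathcal E$ and $j(t)=\sigma(t_0t)$. Here $t_0\in Z(G)$, and $\sigma:T\to T'$ is an isomorphism that identifies the based root data.
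\end{proposition}

\begin{proof}
Let $\Phi:\Z_G\to\Z_{G'}$ be a symplectic isomorphism. By Propositions \ref{prop:nilpotent} and \ref{prop:intrinsic}, we have $\Phi^*\N'=\N$, and $\Phi$ restricts to an isomorphism $T^*T\to T^*T'$. This restriction preserves units, so it covers an isomorphism $j(t)=\sigma(t_0t)$, where $t_0\in T$ and $\sigma$ is an isomorphism of groups. Use $\sigma$ to identify $T'$ with $T$. By Lemma \ref{lem:lift},
$$\Phi^*e^\lambda=\lambda(t_0)e^\lambda,\qquad\Phi^*p_v=p_v+\vartheta(v)$$
for a closed one-form $\vartheta$ on $T$. Write $\vartheta=\mu+d\big(\sum_\lambda c_\lambda e^\lambda\big)$ with $\mu\in\ft^*$, so that
\begin{equation}\label{eq:oneform}\vartheta(v)=\mu(v)+\sum_\lambda c_\lambda\lambda(v)e^\lambda.\end{equation}

Since $\Phi^*\N'=\N$, the two groups have the same dominant cone. There is thus a bijection $\alpha\mapsto\alpha'$ of simple roots such that $(\alpha')^\vee$ is a positive multiple of $\alpha^\vee$. Inverting $e^{\lambda_{\{\alpha\}}}$ gives $\Phi^*\A'_{\alpha'}=\A_\alpha$. Put $u=\vartheta(\alpha^\vee)\in\C[T]$. For some $c\in\C^\times$, the element $\Phi^*Q'_{\alpha'}\in\A_\alpha$ is a non-zero multiple of
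$$(p_\alpha+u)^2+ce^{-\alpha'}=Q_\alpha+2up_\alpha+\big(u^2+ce^{-\alpha'}-e^{-\alpha}\big).$$

By Proposition \ref{prop:ring}, the characters occurring in $u$ are positive on $\alpha^\vee$, and those occurring in the last parenthesis are non-negative on $\alpha^\vee$. Both $-\alpha'$ and $-\alpha$ are negative on $\alpha^\vee$, so $ce^{-\alpha'}=e^{-\alpha}$. Hence $\alpha'=\alpha$, and then $(\alpha')^\vee=\alpha^\vee$ and $\alpha(t_0)^{-1}=c=1$. By \eqref{eq:oneform}, the condition on $u$ says that $\mu(\alpha^\vee)=0$ and that $c_\lambda=0$ whenever $\lambda(\alpha^\vee)<0$. As $\alpha$ was arbitrary, $\sigma$ identifies the based root data, $t_0\in Z(G)$, and $\vartheta\in\mathcal E$.

Conversely, suppose that these three conditions hold. Then $\vartheta(v)\in\N$ for all $v\in\ft$, and the characters occurring in $u=\vartheta(\alpha^\vee)$ are positive on $\alpha^\vee$. Pullback by $j_*\circ\tau_\vartheta$ sends $Q'_\alpha$ to $Q_\alpha+2up_\alpha+u^2$, sends $p_v$ to $p_v+\vartheta(v)$, and sends $e^\lambda p_\alpha^i$ to a multiple of $e^\lambda(p_\alpha+u)^i$. By Proposition \ref{prop:ring}, it maps $\A'_\alpha$ into $\A_\alpha$ for each $\alpha$, and hence $\A'$ into $\A$. The inverse map has the same form, so $j_*\circ\tau_\vartheta$ extends to an isomorphism.
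\end{proof}

\section{Sharpness and proofs of the main results}\label{sec:proofs}
Section \ref{sub:counter} shows that Proposition \ref{prop:cotangent} needs both its hypothesis on the roots and the symplectic form. Section \ref{sub:final} then assembles the proofs.

\subsection{Two counterexamples}\label{sub:counter}
Both examples are built in the chart of Lemma \ref{lem:chart}.

\begin{proposition}\label{prop:sp}
If some root lies in $2\Lambda$, then there is a symplectic open immersion $T^*T\to\Z$ whose image is not contained in $\Z^\circ$.
\end{proposition}

\begin{proof}
Conjugating by $W$, we may assume that the root $\alpha$ in question is simple. The character $\alpha/2$ takes the value $1$ on $\alpha^\vee$, so $(b,k)\mapsto\alpha^\vee(b)k$ is an isomorphism $\C^\times\times T_\alpha\to T$. By \eqref{eq:chart}, the \'etale morphism $\chi$ is birational, and hence is an open immersion. The map
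$$\C^2\to\Sigma,\qquad (b,v)\mapsto(a,b,E)=(1+b^2v,\ b,\ 2v+b^2v^2)$$
is birational and pulls $b^{-2}\,db\wedge da$ back to $db\wedge dv$. It is therefore also an open immersion. With the form $2d_\alpha^{-1}\,db\wedge dv$, the set $\{v\neq0\}\subseteq\C^2$ is symplectically isomorphic to $T^*\C^\times$. Its product with $T^*T_\alpha$ gives an open copy of $T^*T$ in $\Z$. This copy contains points with $b=0$, so it meets $D_\alpha$.
\end{proof}

\begin{proposition}\label{prop:flexible}
If $G$ is adjoint and $r\geq2$, then the variety $\Z$ has an automorphism that does not preserve $\Z^\circ$.
\end{proposition}

\begin{proof}
Fix $\alpha\in\Delta$. Since $r\geq 2$, we may choose linear coordinates on $\ft_\alpha$ and let $\zeta$ be one of them. Define functions on $\Sigma\times\C$, where $\C$ has coordinate $\zeta$, by
$$h_0=b,\qquad h_1=a+b\zeta,\qquad h_{i+2}=2\zeta h_{i+1}+(E-\zeta^2)h_i\quad(i=0,1).$$
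Then $h_1^2-h_0h_2=a^2-Eb^2=1$. The two recursion equations form a linear system for $2\zeta$ and $E-\zeta^2$ with determinant $h_1^2-h_0h_2$. Solving it shows that $(h_0,h_1,h_2,h_3)$ is an isomorphism
$$\Sigma\times\C\longrightarrow\{h_1^2-h_0h_2=1\}\subseteq\C^4.$$

The derivation $D=2h_1\partial_{h_0}+h_2\partial_{h_1}$ kills $h_1^2-h_0h_2$ and is locally nilpotent. Extend it to $\C[X_\alpha]$ by letting it kill $\C[T_\alpha]$ and the remaining coordinates on $\ft_\alpha$. The involution $\delta$ of Lemma \ref{lem:irreducible} changes the sign of every $h_i$, so it commutes with $D$. By \eqref{eq:chart}, $\chi$ is the quotient by $\delta$ over $\Z^\circ$. Since $\chi$ is faithfully flat, it follows that $\chi^*\A_\alpha=\C[X_\alpha]^\delta$. Thus $D$ descends to a locally nilpotent derivation of $\A_\alpha$.

Put $\pi=e^{\lambda_{\{\alpha\}}}$, so that $\A_\alpha=\A[\pi^{-1}]$. We have $D\pi=0$, because $\chi^*\pi\in\C[T_\alpha]$. As $\A$ is finitely generated, $\pi^kD$ is a locally nilpotent derivation of $\A$ for large $k$. It generates an algebraic action of $(\C,+)$ on $\Z$. The function $Db=2(a+b\zeta)$ has no zeros on $\{b=0\}$, so this action is transverse to $D_\alpha$. It therefore moves points of $D_\alpha$ into $\Z^\circ$.
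\end{proof}

\subsection{Proofs of Theorem \ref{thm:main}, Corollary \ref{cor:main}, and Theorem \ref{thm:reductive}}\label{sub:final}
It remains to combine the preceding propositions.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first sentence is Proposition \ref{prop:kappa}. The maps listed in (i)--(iii) plainly have the stated properties. Propositions \ref{prop:hamiltonians}, \ref{prop:flow}, and \ref{prop:cotangent} show that there are no others; the last of these applies because the roots of an adjoint group are primitive. If $\sigma\circ\tau_\gamma\circ\kappa$ is algebraic, then (i) gives $\tau_\gamma\circ\kappa=[n]\circ\kappa$ for some $n$. By density $\tau_\gamma=[n]$ on $\Z$, and setting $g=1$ gives $\gamma=1$. Part (iv) is Proposition \ref{prop:universal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The map $[n]$ multiplies the $i$th component of the Toda vector field by $n_i$, so the first assertion follows from Theorem \ref{thm:main}(i). If $[n]\circ\kappa$ is an open immersion, then $[n]$ is birational and each $n_i$ is $\pm1$. Both the inversion of a factor $G_i$ and the diagram automorphisms preserve $Bw_0B$. The second assertion therefore follows from Theorem \ref{thm:main}(i), (ii) and Proposition \ref{prop:cotangent}.

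If $r\geq2$, then Proposition \ref{prop:flexible} yields an open immersion with a different image. Suppose that $r=1$, and let $\phi:T^*T\to\Z$ be any open immersion. The form $\phi^*\omega$ is nowhere zero, so it is the product of the standard form and a unit $ce^\lambda$. Composing $\phi$ with the automorphism $(t,p)\mapsto(t,c^{-1}\lambda(t)^{-1}p)$ makes it symplectic. Its image is therefore $\Z^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reductive}]
Parts (i) and (iv) are Propositions \ref{prop:nilpotent} and \ref{prop:sp}. Part (ii) follows from Proposition \ref{prop:iso}, since the based root datum determines $G$ and has automorphism group $\Out(G)$. The first assertion of (iii) is Proposition \ref{prop:cotangent}.

For the second assertion of (iii), let $L_I$ be the standard Levi subgroup attached to $I\subseteq\Delta$. Equation \eqref{eq:intersection} and Proposition \ref{prop:ring} give a symplectic isomorphism $\cU_I\cong\Z_{L_I}$, as in \cite{Jin}. Conversely, consider a symplectic open immersion $\Z_{G'}\to\Z_G$. Applying Proposition \ref{prop:cotangent} to its restriction to $T^*T'$, we see that its image contains $\Z^\circ$. The image is affine, so its complement is a union of some of the prime divisors $\overline{D_\alpha}$. The image is therefore $\cU_I$ for some $I$, and (ii) gives $G'\cong L_I$.
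\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} A. B\u{a}libanu, \emph{The partial compactification of the universal centralizer}, arXiv:1710.06327.

\bibitem{BN} C. Beem and S. Nair, \emph{Free field realisation of the chiral universal centraliser}, arXiv:2208.09343.

\bibitem{BFM} R. Bezrukavnikov, M. Finkelberg, and I. Mirkovi\'c, \emph{Equivariant homology and $K$-theory of affine Grassmannians and Toda lattices}, Compos. Math. 141 (2005), 746--768.

\bibitem{Cr} P. Crooks, \emph{Kostant--Toda lattices and the universal centralizer}, arXiv:1904.02842.

\bibitem{Di} J. Dixmier, \emph{Sur les alg\`ebres de Weyl}, Bull. Soc. Math. France 96 (1968), 209--242.

\bibitem{FT} L. Feh\'er and I. Tsutsui, \emph{Regularization of Toda lattices by Hamiltonian reduction}, arXiv:hep-th/9511118.

\bibitem{FH} H. Flaschka and L. Haine, \emph{Vari\'et\'es de drapeaux et r\'eseaux de Toda}, Math. Z. 208 (1991), 545--556.

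\bibitem{GG} T. Gannon and V. Ginzburg, \emph{The coordinate ring of the universal centralizer via Demazure operators}, arXiv:2604.25842.

\bibitem{Jin} X. Jin, \emph{Homological mirror symmetry for the universal centralizers}, arXiv:2206.09035.

\bibitem{JY} X. Jin and Z. Yun, \emph{Mirror symmetry of the affine Toda systems}, arXiv:2605.21159.

\bibitem{Ko63} B. Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. 85 (1963), 327--404.

\bibitem{Ko78} B. Kostant, \emph{On Whittaker vectors and representation theory}, Invent. Math. 48 (1978), 101--184.

\bibitem{Ko79} B. Kostant, \emph{The solution to a generalized Toda lattice and representation theory}, Adv. Math. 34 (1979), 195--338.

\bibitem{ML} L. Makar-Limanov, \emph{On the group of automorphisms of a surface $x^ny=P(z)$}, Israel J. Math. 121 (2001), 113--123.

\bibitem{MP} L. Moser-Jauslin and P.-M. Poloni, \emph{Isomorphisms between cylinders over Danielewski surfaces}, arXiv:2002.12202.

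\bibitem{Ngo} B. C. Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. Inst. Hautes \'Etudes Sci. 111 (2010), 1--169.

\bibitem{Pa} R. S. Palais, \emph{A global formulation of the Lie theory of transformation groups}, Mem. Amer. Math. Soc. 22 (1957).

\bibitem{Te} C. Teleman, \emph{Gauge theory and mirror symmetry}, Proceedings of the International Congress of Mathematicians (Seoul, 2014), Vol. II; arXiv:1404.6305.

\end{thebibliography}

\end{document}
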